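\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Int}{Int}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}

\begin{document}

\begin{center}
\Large\bf A short proof of birational superrigidity\\
for pencils of Fano double covers
\end{center}

\centerline{Claude. Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pukhlikov's theorem that a regular fibration
$V/\PP^1$ into Fano double hypersurfaces of index 1 is birationally
superrigid if it satisfies the $K^2$-condition. The counting of
multiplicities along a resolution graph is replaced by an inequality
that reproduces itself under a blow up. Double points on the branch
divisor, the hardest case of the original proof, are settled by an
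observation on initial forms. Only a part of the regularity conditions
is needed.
\end{abstract}

\noindent CONTENTS\medskip

\noindent Introduction

\noindent 1. Maximal singularities and regular fibers

\noindent 2. Smooth points of a fiber

\noindent 3. Singular points of a fiber

\noindent References

\section*{Introduction}

The subject of this paper is the main theorem of Pukhlikov's paper
[11]. We recall it in Sec.~0.3 and prove it for all values of the
parameters allowed there. The ground field is $\CC$.

\subsection{Thresholds and superrigidity}

Consider rationally connected projective varieties with
$\QQ$-factorial terminal singularities. A linear system is {\it
movable} if it has no fixed components. The {\it threshold of
canonical adjunction} of a movable system $\Sigma$ is
$$
c(\Sigma)=\sup\{\varepsilon\in\QQ_{\geq 0}\mid
D+\varepsilon K\ \mbox{is pseudoeffective}\},\qquad D\in\Sigma .
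$$
A variety $V$ is {\it birationally superrigid} if
$c(\Sigma)\leq c(\Sigma')$ whenever $V\dashrightarrow V'$ is a
birational map to a variety of this class, $\Sigma'$ is a movable
system on $V'$, and $\Sigma$ is its strict transform on $V$.

\subsection{Pencils of double hypersurfaces}

Fix $m\geq 3$ and $l\geq 2$, and put $M=m+l-1$, $\PP=\PP^{M+1}$. In a
$\PP$-bundle over $\PP^1$ take a smooth divisor $Q$ whose fibers are
hypersurfaces of degree $m$. Let $\sigma\colon V\to Q$ be a double
cover with a smooth branch divisor, cut out on each fiber by a
hypersurface of degree $2l$. The variety $V$ is smooth of dimension
$M+1$. A fiber $F=F_t$ of $\pi\colon V\to\PP^1$ is given in
$\PP(1,\dots,1,l)$ by the equations
$$
f=0,\qquad y^2=g,
$$
where $f,g$ are forms of degrees $m,2l$ on $\PP$, and $y$ has weight
$l$. It is a double cover of $G=\{f=0\}\subset\PP$. We write $H$ for
the hyperplane class on $G$ and for its pull back to $F$. On $F$ we
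have $H=-K_V|_F$ and $H^M=2m$.

The fibration is {\it regular} if every point of every fiber satisfies
the appropriate condition of Sec.~1.4. Every fibration that is regular
in the sense of [11] has this property.

\subsection{The main result}

Let $A^2_+V$ be the closed cone of effective cycles in the real vector
space of numerical classes of codimension two on $V$.\medskip

{\bf Theorem 1.} {\it A regular fibration $V/\PP^1$ satisfying the
$K^2$-condition, $K_V^2\notin\Int A^2_+V$, is birationally
superrigid.}\medskip

In Section 1 the theorem is reduced to two conditions, one for smooth
and one for singular points of fibers. They are checked in Sections 2
and 3. No result of [11], and no earlier criterion of rigidity, is
used. Besides elementary facts on intersections and discrepancies, we
quote only the Lefschetz theorems for divisors (Sec.~1.1), the cone
lemma for complete intersections (Sec.~1.3) and inversion of
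adjunction (Sec.~3.1).

\subsection{Historical remarks}

The method of maximal singularities goes back to Iskovskikh and Manin
[4]. The $K^2$-condition, the splitting of the self-intersection into
horizontal and vertical parts, and hypertangent divisors are due to
Pukhlikov [7,8,10]. The proof in [11] takes its criterion of rigidity
from [7,10] and the estimates at smooth points from [9]. Its main part
bounds multiplicities at points infinitely near to a double point of a
fiber, using movable families of curves outside the branch divisor and
a parallel construction of cycles and their tangent cones on it.

Later Pukhlikov found a linear method, based on the connectedness
principle [13,14]. In [15] he combined it with a criterion from [12]
to exclude the singular points of fibers in pencils of complete
intersections. This is the closest earlier argument, and we follow its
plan. Our Lemma 3.1 is a form of the local statement of [13, Sec.~3],
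and Sec.~3.2 adapts [15, Sec.~1.2]. Sec.~2.1 and 2.2 reprove estimates
of [9] by the usual technique. The linear method was applied to double
hypersurfaces and their pencils in [16], for $M\geq 6$ and under
stronger regularity conditions. The ramification divisor is treated
there by a modification of the construction of [11].

The simplifications offered here are the following two.

(1) Proposition 1.1 is a version of the inequalities of Pukhlikov
[7,10] and Corti [1, Theorem 3.12]. We prove it by examining a single
blow up, with no graph and no quadratic minimization. (For surfaces,
an induction carrying a boundary along appears in [1, Theorem 3.1].)

(2) At a double point on the branch divisor, the multiplicity bound
required by the argument of [15] can fail; see the remark in Sec.~3.3.
We show instead that the initial form of a divisor lies in a high
power of the ideal of lines through the point (Lemma 3.3). This
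replaces the whole of [11, Sec.~3], and no cycles are constructed.

\section{Maximal singularities and regular fibers}

\subsection{A criterion of superrigidity}

Assume that all fibers have isolated singularities. A local complete
intersection that is non-singular in codimension three is locally
factorial [3, XI.3.14]. The Picard group of a weighted complete
intersection of dimension at least three, which avoids the singular
points of the ambient space, is generated by ${\cal O}(1)$
[6, Theorem 3.7]. So every Weil divisor on a fiber $F$ is linearly
equivalent to a multiple of $H$. In particular, all members of $|H|$
are prime, and $\Pic V={\mathbb Z}K_V\oplus{\mathbb Z}F$.

The sign $\sim$ means rational equivalence, and $(Y\circ T)$ is the
cycle of a proper intersection with a Cartier divisor $T$. Degrees are
taken with respect to $H$. For an effective cycle $Y$ we have
$\mult_o(Y\circ T)\geq k\mult_oY$ if the equation of $T$ lies in
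${\mathfrak m}_o^k$. For an effective cycle on $F$ we have
\begin{equation}\label{push}
\mult_oY\leq\mult_{\sigma(o)}\sigma_*Y\leq\deg\sigma_*Y=\deg Y,
\end{equation}
see [2, Sec.~4.3, 12.4]. The discrepancy of a prime divisor $E$ over a
smooth variety $U$ with respect to a pair $(U,\Delta)$ is written
$a(E,\Delta)$. If $\Delta$ is effective and $\mult_B\Delta\leq 1$,
then the pair is canonical at the generic point of $B$.

Consider two conditions, imposed on all fibers $F$.

\begin{itemize}
\item[(sm)] Let $o\in F$ be a smooth point. Then $\mult_oY\leq 2k$ for
every effective divisor $Y\sim kH$ on $F$, and $\mult_oZ\leq 4k$ for
every effective cycle $Z\sim kH^2$ on $F$.

\item[(sg)] Let $o\in F$ be a singular point, and $D\not\supset F$ a
reduced divisor on $V$ with $D|_F\sim nH$, $n\geq 1$. Then
$a(E,\frac1nD)\geq 0$ for every $E$ whose centre on $V$ is $o$.
\end{itemize}

{\bf Theorem 2.} {\it If the fibers have isolated singularities, and
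the conditions {\rm (sm)}, {\rm (sg)} and the $K^2$-condition hold,
then $V$ is birationally superrigid.}

\subsection{An inequality preserved by blowing up}

Let $\Lambda$ be a movable pencil on a smooth variety $U$. The cycle
$Z(\Lambda)=(D_1\circ D_2)$ is the same for any two distinct members
$D_1,D_2\in\Lambda$. Multiplicities and orders of $\Lambda$ are those
of its general member.\medskip

{\bf Proposition 1.1.} {\it Let $Z(\Lambda)=Z_0+Z_1+\dots+Z_r$, where
the cycles $Z_i$ are effective and, for $i\geq 1$, $Z_i$ is supported
on a prime divisor $A_i$. Let $E$ be an exceptional divisor over $U$
whose centre $B$ is not a component of $Z_0$. Suppose that
$$
\mult_BZ_0\leq 4n^2,\qquad \mult_BZ_i\leq 4n^2\lambda_i\quad(i\geq 1)
$$
for some rational $n>0$, $\lambda_i\geq 0$. Then
$a(E,\frac1n\Lambda-\sum\lambda_iA_i)\geq 0$.}\medskip

{\bf Proof.} The divisor $E$ is reached by blowing up its centre
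finitely many times [5, Lemma 2.45]. We use induction on the number of
blow ups. Shrink $U$ so that $B$ is smooth, and let $U^+\to U$ be the
blow up of $B$, with exceptional divisor $A$. Strict transforms are
marked by a plus. Put $\nu=\mult_B\Lambda$ and $\delta=\codim B-1$.
The crepant pull back of our boundary is
$$
\frac1n\Lambda^+-\sum\lambda_iA_i^+-\lambda A,\qquad
\lambda=\delta-\frac{\nu}{n}+\sum\lambda_i\mult_BA_i .
$$
Furthermore, $Z(\Lambda^+)=Z_0^++\dots+Z_r^++Z_A$, where $Z_A$ is an
effective divisor on $A$. Its degree on a general fiber $\PP^\delta$
of $A\to B$ is
$$
d=\mult_BZ(\Lambda)-\nu^2 .
$$
This is Noether's formula for the curves cut out by $D_1,D_2$ on a
general surface germ through a general point of $B$.

By assumption $\mult_BZ_0\leq 4n^2(\delta-1)$; for $\delta=1$ both
sides vanish. Also $\mult_BZ_i\leq 4n^2\lambda_i\mult_BA_i$ for
$i\geq 1$. Adding these inequalities gives
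\begin{equation}\label{key}
0\leq d\leq 4n^2\Bigl(\lambda-1+\frac{\nu}{n}\Bigr)-\nu^2
=4n^2\lambda-(2n-\nu)^2\leq 4n^2\lambda .
\end{equation}
So $\lambda\geq 0$, which is the claim if $E=A$.

Otherwise let $B^+\subset A$ be the centre of $E$ on $U^+$. It
dominates $B$, and it is not a component of $Z_0^+$. Multiplicities do
not grow under the blow up: $\mult_{B^+}Z_i^+\leq\mult_BZ_i$. By
(\ref{key}), $\mult_{B^+}Z_A\leq d\leq 4n^2\lambda$. Thus the
assumptions hold on $U^+$, with the additional triple
$(Z_A,A,\lambda)$, and induction applies. Q.E.D.

\subsection{Proof of the criterion}

Let $\Sigma\subset|-nK_V+bF|$ and $\Sigma'$ be as in Sec.~0.1.
Restriction to a general fiber shows that $0\leq c(\Sigma)\leq n$. So
we may assume that $n\geq 1$, and it suffices to prove that
$c(\Sigma')\geq n$. Fix a general pencil $\Lambda\subset\Sigma$ and
write
$$
Z(\Lambda)=Z^h+\sum_tZ_t,
$$
where all components of $Z^h$ dominate $\PP^1$ and $Z_t\sim k_tH$ is
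an effective divisor on $F_t$. With $H_F=(-K_V\cdot F)$ we have
\begin{equation}\label{class}
Z^h\sim n^2K_V^2+\Bigl(2nb-\sum k_t\Bigr)H_F .
\end{equation}
In particular, $(Z^h\circ F)\sim n^2H^2$ on every fiber.

For $s\gg 0$ the class $L=-K_V+sF$ is ample. Its square $K_V^2+2sH_F$
is interior to $A^2_+V$, because every subvariety of codimension two
is a component of a complete intersection of multiples of $L$. If
$\sum k_t>2nb$, then by (\ref{class}) the class $K_V^2$ lies strictly
between $L^2$ and $Z^h/n^2$, and so is interior too. Hence the
$K^2$-condition gives $\sum k_t\leq 2nb$. Put
$$
\lambda_t=\frac{k_t}{2n^2},\qquad
\Delta=\frac1n\Lambda-\sum_t\lambda_tF_t .
$$
Then $K_V+\Delta\sim_{\QQ}(b/n-\sum\lambda_t)F$ is a non-negative
multiple of $F$.\medskip

{\bf Lemma 1.1.} {\it Every prime divisor $E$ over $V$ has
$a(E,\Delta)\geq 0$.}\medskip

{\bf Proof.} Let $B$ be the centre of $E$. If $B$ is a divisor, the
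claim holds because $\Lambda$ is movable. If $B$ is a singular point
of a fiber, apply (sg) to a general member of $\Lambda$.

Let $B$ be a component of $Z^h$. We use the cone lemma: {\it on a
smooth complete intersection of codimension $k$ in a projective space,
a divisor cut out by a form of degree $n$ has multiplicity at most $n$
along any subvariety of dimension at least $k$} ([15, Lemma 2.1],
[17, Proposition 2.1]). Take a general fiber $F$ and a general form
$\phi$ of degree $l$ on $\PP$. The complete intersection
$$
\{f=0,\ (u^l+\phi)^2=g\}\subset\PP^{M+2}
$$
is smooth, since it is a cyclic cover of $F$ branched over the smooth
divisor $\{y=\phi\}$. Pull $\Lambda|_F$ back to it. As
$\dim(B\cap F)=M-2\geq 2$, the cone lemma gives
$\mult_B\Lambda\leq n$, and the claim follows.

In all other cases choose a point $o\in B$ that is smooth on its fiber
$F$. This is possible, since only finitely many points of $V$ are
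singular on their fibers. By (sm),
$$
\mult_BZ^h\leq\mult_o(Z^h\circ F)\leq 4n^2,\qquad
\mult_BZ_t\leq 2k_t=4n^2\lambda_t,
$$
and Proposition 1.1 applies. Q.E.D.\medskip

Let $\widehat V$ be a common resolution of $V$ and $V'$, and
$\widehat D$ the strict transform of a general member of $\Lambda$. By
the lemma, $K_{\widehat V}+\frac1n\widehat D$ is the pull back of
$K_V+\Delta$ plus an effective divisor. So it is $\QQ$-linearly
equivalent to an effective divisor. The same is then true of its image
$K_{V'}+\frac1nD'$, where $D'\in\Sigma'$. Hence $c(\Sigma')\geq n$.
Q.E.D. for Theorem 2.

\subsection{The regularity conditions}

Let $o\in F$ and $p=\sigma(o)$. In affine coordinates
$z_1,\dots,z_{M+1}$ on $\PP$ centred at $p$, decompose the equations
into homogeneous parts:
$$
f=q_1+\dots+q_m,\qquad g=w_0+w_1+\dots+w_{2l}.
$$
Outside the branch divisor normalize $w_0=y(o)=1$, and let
$\sqrt g=1+g_1+g_2+\dots$ be the expansion into forms $g_i$ of degree
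$i$. The conditions are as follows.\medskip

(R1.1) {\it A smooth point outside the branch divisor.} The forms
$q_1,\dots,q_m$, $g_{l+1},\dots,g_{2l-1}$ make a regular
sequence.\medskip

(R1.2) {\it A singular point outside the branch divisor} ($q_1=0$).
From the list $q_2,\dots,q_m,g_{l+1},\dots,g_{2l}$ delete $g_{2l}$ if
$2l>m$, and $q_m$ otherwise. The remaining forms define a curve in
$\PP^M$ with no component in a hyperplane. If $M=4$, no plane on $G$
passes through $p$.\medskip

(R2.1) {\it A smooth point on the branch divisor} ($w_0=0$, and
$q_1,w_1$ are linearly independent). The forms $q_1,\dots,q_m$ make a
regular sequence, and $q_2\not\equiv 0$ on $\{q_1=w_1=0\}$.\medskip

(R2.2) {\it A singular point on the branch divisor.} Here we require
$q_1\neq 0$, say $q_1=z_{M+1}$, so that $w_1=\kappa q_1$. A bar
denotes restriction to $\{z_{M+1}=0\}$. The quadratic part
$\omega=\bar w_2-\kappa\bar q_2$ of $g|_G$ is non-degenerate and not
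proportional to $\bar q_2$. The forms $\bar q_2,\dots,\bar q_m$ define
a reduced complete intersection of codimension $m-1$ in
$\PP^{M-1}$.\medskip

{\bf Remark.} These are the conditions of [11, Sec.~1.3, 1.4] with
three requirements removed: the bound
$\deg(P\cap Z_*)<\lambda_{m,l}$ in (R1.2), and the irreducibility of
the complete intersection and the smoothness of $\{\bar q_2=0\}$ in
(R2.2). The clause on planes does not appear in [11], but it follows
from the conditions stated there. Indeed, for $M=4$ one has
$\lambda_{3,2}=0$, so the removed bound allows no points of type
(R1.2) at all.\medskip

The fibers of a regular fibration have isolated singularities. Points
of type (R2.2) are ordinary double points. The singular set of $G$ is
finite because, $Q$ being smooth, the form $\partial f/\partial t$ has
no zeros on it. Thus Theorem 1 follows from Theorem 2 once (sm) and
(sg) are checked.

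\section{Smooth points of a fiber}

\subsection{Hypertangent sections}

A section of ${\cal O}_F(dH)$ is {\it hypertangent of degree $d$} at
$o$ if it lies in ${\mathfrak m}_o^{d+1}$. On $F$ we have
$$
f_i:=q_1+\dots+q_i=-q_{i+1}-\dots-q_m\qquad(1\leq i\leq m-1)
$$
and, outside the branch divisor,
$$
y_i:=y-(1+g_1+\dots+g_i)=g_{i+1}+g_{i+2}+\dots\qquad(i\geq l).
$$
So $f_i$ and $y_i$ are hypertangent of degree $i$.\medskip

{\bf Lemma 2.1.} {\it Let $X\subset F$ be a subvariety containing $o$.
Let $s_1,\dots,s_r$ be hypertangent sections of degrees
$d_1\leq\dots\leq d_r$ whose common zeros on $X$ have codimension $r$
at $o$. Then every effective cycle $Y$ of codimension $j$ on $X$
satisfies}
$$
\mult_oY\leq\deg Y\cdot\prod_{j<i\leq r}\frac{d_i}{d_i+1}.
$$

{\bf Proof.} For $j\geq r$ this is (\ref{push}). For $j<r$ use
descending induction. We may assume that $Y$ is irreducible and
contains $o$. The common zeros of $s_1,\dots,s_{j+1}$ have codimension
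$j+1$ at $o$, so some $s_i$ with $i\leq j+1$ does not vanish on $Y$.
Intersecting with it multiplies the ratio $\mult_o/\deg$ by at least
$(d_i+1)/d_i\geq(d_{j+1}+1)/d_{j+1}$. Q.E.D.

\subsection{Proof of the condition (sm)}

The bound for divisors follows from the bound for cycles. Indeed, by
(R1.1) or (R2.1) the prime divisor $T=\{q_1=0\}\sim H$ has
multiplicity exactly 2 at $o$. For any other prime divisor $Y\sim kH$
we get $2\mult_oY\leq\mult_o(Y\circ T)\leq 4k$.

So let $Z\sim kH^2$ be effective. Since $\deg Z=2mk$, we have to show
that $\mult_oZ\leq\frac2m\deg Z$.

In the case (R1.1) apply Lemma 2.1 to $X=F$ and the $M-1$ sections
$f_1,\dots,f_{m-1}$, $y_l,\dots,y_{2l-2}$. The forms listed in (R1.1)
vanish on the tangent cone to their common zero set, which therefore
has dimension one at $o$. Here $d_1=1$ and $d_2=2$, so that
$$
\frac{\mult_oZ}{\deg Z}\leq
2\cdot\frac32\cdot\frac1m\cdot\frac{l}{2l-1}\leq\frac2m .
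$$

In the case (R2.1) put $\Pi=\{q_1=w_1=0\}\subset\PP$ and
$S=G\cap\Pi$. Then $S$ is a hypersurface of degree $m$ in
$\Pi\cong\PP^{M-1}$, and $\mult_pS=2$. Let $Y$ be a component of $Z$
with $\sigma(Y)\not\subset\Pi$. Both $q_1$ and $w_1=y^2-w_2-\dots$ lie
in ${\mathfrak m}_o^2$, and one of them does not vanish on $Y$.
Intersect $Y$ with its divisor, and apply Lemma 2.1 with $j=3$ to
$f_1,\dots,f_{m-1}$. We obtain
\begin{equation}\label{off}
\frac{\mult_oY}{\deg Y}\leq\min\Bigl\{\frac12,\frac2m\Bigr\}.
\end{equation}
The remaining components of $Z$ lie over components of $S$.

Assume that $m\geq 4$. By (\ref{push}) it suffices to prove that
$\mult_pS'\leq 2e/m$ for each irreducible component $S'$ of $S$, where
$e=\deg S'$. Let $x\in S'$ be any smooth point of $G$, and put
$\mu=\mult_xS'$. The lines on $S'$ through $x$ form a cone given by
$e-\mu+1$ equations in $\Pi$. By regularity at $x$, the lines on $G$
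through $x$ form a cone of dimension $M+1-m$. Comparing dimensions, we
get
$$
e-\mu\geq m-3 .
$$
A general $x$ shows that every component has degree
$e\geq m-2\geq m/2$. This settles the case $\mult_pS'\leq 1$. If
$\mult_pS'=2$, then $x=p$ gives $e\geq m-1$. As $S$ has no component
of degree one, $e=m$. This proves (sm) for $m\geq 4$.

\subsection{Double cubics}

It remains to finish the case (R2.1) for $m=3$. Here $S$ may have a
linear component, for which the required ratio fails, so we use the
class of the whole cycle. Put $\gamma=2k$, so that
$\sigma_*Z\sim\gamma H^2$ on $G$. Let $Z_S$ be the part of $\sigma_*Z$
supported on $S$. By (\ref{push}) and (\ref{off}),
$$
2\mult_oZ-6k\leq\varepsilon:=2\mult_pZ_S-\deg Z_S,
$$
so it suffices to show that $\varepsilon\leq\gamma$. If $S$ is
irreducible and reduced, then $Z_S=aS$ and $\varepsilon=a\leq\gamma$.
Otherwise $S$ has a linear component $P$.\medskip

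{\bf Lemma 2.2.} {\it Let $a$ be the coefficient of $P$ in $Z_S$, and
$b=\deg Z_S-a$. Then $a\leq\gamma$ and $b-a\leq\gamma$.}\medskip

{\bf Proof.} If $M\geq 5$, pass to the section by a general $\PP^5$,
which is smooth. If $M=4$, use the last clause of (R1.2). In either
case $P$ is now a plane in the smooth locus of a cubic fourfold. Its
normal bundle has total Chern class $(1+H)^3/(1+3H)=1+3H^2$. Thus
$c_1=0$ and $(P\cdot P)=3$.

Blow up $P$, with exceptional divisor $A$. Since $c_1=0$, a surface
$Y\neq P$ with strict transform $\widetilde Y$ has
$(Y\cdot P)=-(\widetilde Y\cdot A^2)$, see [2, Proposition 6.1(a)].
The class $L=H-A$, which defines the projection from $P$, is nef.
Therefore
$$
\begin{aligned}
\deg Y-(Y\cdot P)&=\widetilde Y\cdot(L^2+2H\cdot A)\geq 0,\\
\deg Y+(Y\cdot P)&=\widetilde Y\cdot L\cdot(H+A)\geq 0 .
\end{aligned}
$$
The second number is zero if $Y\subset\Pi$, since the projection
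contracts $\Pi$ to a point. The cycle $\sigma_*Z-aP$ has degree
$3\gamma-a$, and its intersection number with $P$ is $\gamma-3a$.
Summing over its components, we get $2\gamma+2a\geq 2b$ from the first
line and $4\gamma-4a\geq 0$ from the second. Q.E.D.\medskip

If some linear component $P$ does not contain $p$, then
$\varepsilon\leq b-a\leq\gamma$. Otherwise all linear components pass
through $p$. As $\mult_pS=2$, the quadric residual to $P$ is then
irreducible, reduced and of multiplicity one at $p$. It contributes
zero to $\varepsilon$, and $\varepsilon=a\leq\gamma$. The condition
(sm) is proved.

\section{Singular points of a fiber}

\subsection{A hyperplane in the exceptional divisor}

Let $o\in F$, $D$ and $n$ be as in (sg), and put $D_F=D|_F$. Let
$\varphi\colon\widetilde V\to V$ be the blow up of $o$, with
exceptional divisor $E_V\cong\PP^M$. Strict transforms are marked by a
tilde. Put
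$$
\Gamma=\frac1n\varphi^*D-E_V .
$$
We use inversion of adjunction [5, Theorem 5.50] in the following
form. {\it Let $T$ be a smooth divisor on a smooth variety $U$, and
$\Theta$ an effective $\QQ$-divisor not containing $T$. If
$(U,\Theta+T)$ is not log canonical at $x\in T$, then neither is
$(T,\Theta|_T)$.} In particular, this applies when $(U,\Theta)$ is not
log canonical at $x$.\medskip

{\bf Lemma 3.1} (cf. [13, Sec.~3]). {\it Suppose that {\rm (sg)} fails
for $D$ at $o$, and that $\mult_oD\leq 2n$. Then $\Gamma$ is
effective, and there is a hyperplane $B\subset E_V$ at every point of
which $(\widetilde V,\Gamma)$ fails to be log canonical. In
particular, $\mult_B\varphi^*D>2n$.}\medskip

{\bf Proof.} The pair $(V,\frac1nD)$ is not canonical at $o$, so
$\mult_oD>n$ and $\Gamma$ is effective. Let $S$ be the surface cut out
by general very ample divisors $T_1,\dots,T_{M-1}$ through $o$. Adding
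$T_1$ to the boundary lowers the discrepancy of a divisor centred at
$o$ by at least one. So $(V,\frac1nD+T_1)$ is not log canonical at
$o$. By repeated inversion of adjunction, neither is
$(S,\frac1nD|_S)$.

The curve $D|_S$ is reduced, so the latter pair is log canonical in a
punctured neighborhood of $o$. Its crepant pull back
$(\widetilde S,\Gamma|_{\widetilde S})$ is therefore not log canonical
at some point of the line $\widetilde S\cap E_V$. The surface
$\widetilde S$ is cut out by general members of a free linear system.
By Bertini's theorem [5, Lemma 5.17], $(\widetilde V,\Gamma)$ is not
log canonical at the same point.

Thus the non log canonical locus of $(\widetilde V,\Gamma)$ meets a
general line in $E_V$, and so contains an irreducible hypersurface
$B\subset E_V$. Since $\Gamma\leq\frac1n\widetilde D+E_V$, inversion
of adjunction shows that $B$ has coefficient greater than $n$ in
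$\widetilde D|_{E_V}$. This divisor has degree at most $2n$, so $B$ is
a hyperplane. Q.E.D.

\subsection{A double point outside the branch divisor}

In the case (R1.2) the condition (sg) follows from Lemma 3.1 and the
next lemma, which also gives $\mult_oD\leq 2n$.\medskip

{\bf Lemma 3.2.} {\it Every hyperplane $B\subset E_V$ satisfies
$\mult_B\varphi^*D\leq 2n$.}\medskip

{\bf Proof.} Lift $z_1,\dots,z_{M+1}$ to local coordinates on $V$, so
that $\widehat{\cal O}_{V,o}=\CC[[z]]$ and
$\widehat{\cal O}_{F,o}=\CC[[z]]/(f)$. We may assume that
$B=\{z_1=0\}$. Give $z_1$ weight 2 and the other coordinates weight 1.
Then $\mult_B\varphi^*D$ is the weighted order of the equation of $D$.

Let $v$ be the order function of the induced filtration on
$\CC[[z]]/(f)$. By (R1.2) the form $q_2$ has no linear factor. So the
associated graded ring is $\CC[z]/(q_2|_{z_1=0})$, and $z_1$ is not a
zero divisor in it. Let $T=\{z_1=0\}\subset F$; this is a prime
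divisor with $\mult_oT=2$. Write $D_F=aT+D'$ with $T\not\subset D'$,
and let $h'$ be a local equation of $D'$. Then
\begin{equation}\label{weight}
\mult_B\varphi^*D\leq v(z_1^ah')=2a+v(h')
\leq 2a+\frac12\mult_o(D'\circ T),
\end{equation}
where the last step holds because $h'|_T\in{\mathfrak m}_o^{v(h')}$.

Put $e=\max\{m,2l\}\geq 4$. From the list $f_2,\dots,f_{m-1}$,
$y_l,\dots,y_{2l-1}$ delete the section of degree $e-1$ that
corresponds to the form deleted in (R1.2). The curve in (R1.2) meets
$\{z_1=0\}$ in a finite set. So the common zeros on $T$ of the
remaining $M-2$ sections have dimension one at $o$. Lemma 2.1 with
$X=T$ and $j=1$ gives
$$
\mult_o(D'\circ T)\leq 2m(n-a)\cdot\frac1m\cdot\frac32\cdot
\frac{e}{e-1}\leq 4(n-a).
$$
Substitute this into (\ref{weight}). Q.E.D.

\subsection{A double point on the branch divisor}

In the case (R2.2) the graded ring of ${\cal O}_{F,o}$ is
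$$
R=\CC[y,z_1,\dots,z_M]/(y^2-\omega),
$$
with all variables of degree one. The variety $\widetilde F$ is smooth
along $E_F=\widetilde F\cap E_V$, which is the smooth quadric
$\{y^2=\omega\}$ of dimension $M-1\geq 3$. Put
$I=(\bar q_2,\dots,\bar q_m)\subset R$.

Since $\sigma_*{\cal O}_F={\cal O}_G\oplus{\cal O}_G(-l)$, the divisor
$D_F$ has an equation $h=h_0(z)+yh_1(z)$ with $\deg h_0\leq n$ and
$\deg h_1\leq n-l$. Let $\nu$ be its order at $o$. Its initial form
$h_*\in R$, of degree $\nu$, defines the divisor
$D_E=\widetilde D_F|_{E_F}$.\medskip

{\bf Lemma 3.3.} {\it If $\nu>n$, then $h_*\in I^{\nu-n}$. In
particular, $\nu\leq 2n$.}\medskip

{\bf Proof.} Choose forms $e_j(z_1,\dots,z_M)$ that give a basis of
the vector space $\CC[z]/(q_1,\dots,q_m)$. The products
$e_jq_1^{\alpha_1}\cdots q_m^{\alpha_m}$ span $\CC[z]$. Put $f_m=f$,
and note that $q_i$ is the part of highest degree in $f_i$. By
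induction on $k$, every polynomial of degree at most $k$ is a linear
combination of products $e_jf_1^{\alpha_1}\cdots f_m^{\alpha_m}$ of
degree at most $k$. As $f_m=0$ on $F$, the function $h$ is a linear
combination of the functions
$$
y^\epsilon e_jf_1^{\alpha_1}\cdots f_{m-1}^{\alpha_{m-1}},\qquad
\epsilon\in\{0,1\},\quad \epsilon+\deg e_j+\sum i\alpha_i\leq n .
$$
On $F$ the initial form of $f_i$ is $-\bar q_{i+1}$. So such a
function has the initial form
$$
\pm\,y^\epsilon e_j\bar q_2^{\,\alpha_1}\cdots
\bar q_m^{\,\alpha_{m-1}},
$$
of degree at most $n+\sum\alpha_i$. These forms are linearly
independent in $R$, because $\bar q_2,\dots,\bar q_m$ is a regular
sequence. Hence they do not cancel, and $h_*$ is a combination of
those of degree $\nu$. Each of them has $\sum\alpha_i\geq\nu-n$.
Finally, the generators of $I$ have degree at least two, so
$\nu\geq 2(\nu-n)$. Q.E.D.\medskip

{\bf Lemma 3.4.} {\it For every hyperplane $B\subset E_V$, the prime
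divisor $B_E=B\cap E_F$ has coefficient $\beta\leq n$ in
$D_E$.}\medskip

{\bf Proof.} Let $N\subset E_F$ be the zero set of $I$. We claim that
$N\not\subset B$. Suppose that the equation $cy+\ell(z)$ of $B$
vanishes on $N$. Since $N$ is invariant under $y\mapsto -y$, both
$\ell$ and $c^2\omega$ vanish on
$\{\bar q_2=\dots=\bar q_m=0\}\subset\PP^{M-1}$. This complete
intersection is reduced, so both forms belong to its ideal. Then
$\ell=0$, and $c=0$ because $\omega$ is not proportional to
$\bar q_2$. This is absurd.

The components of $N$ have dimension $l-1\geq 1$, so there is an
irreducible curve $C\subset N$ with $C\not\subset B$. Suppose that
$\beta>n$; then $\nu\geq\beta>n$. By Lemma 3.3 the effective divisor
$D^\sharp=D_E-\beta B_E$ has multiplicity at least $\nu-n$ along $C$.
Its intersection number with a line on $E_F$ is $\nu-\beta<\nu-n$. So
$D^\sharp$ contains every line on $E_F$ that meets $C$. But these
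lines cover $E_F$, because the tangent hyperplane at any point of
$E_F$ meets $C$. This contradiction proves the lemma. Q.E.D.\medskip

Now suppose that (sg) fails for $D$ at $o$. Since
$\mult_oD\leq\nu\leq 2n$, Lemma 3.1 provides a hyperplane $B$. By
inversion of adjunction, $(\widetilde F,\Gamma|_{\widetilde F})$ is
not log canonical along $B_E$. Moreover,
$$
\Gamma|_{\widetilde F}=\frac1n\widetilde D_F+
\Bigl(\frac{\nu}{n}-1\Bigr)E_F\leq\frac1n\widetilde D_F+E_F .
$$
By inversion of adjunction once more, $(E_F,\frac1nD_E)$ is not log
canonical along the divisor $B_E$. This means that $\beta>n$, contrary
to Lemma 3.4.

The condition (sg) now holds in both cases, and Theorem 1 is
proved.\medskip

{\bf Remark.} The argument of [15] rests on the bound
$\nu+\mult_{B_E}\widetilde D_F\leq 2n$. This bound does not follow
from (R2.2), even in the form given in [11]. That condition allows
$\bar q_2=\omega-\ell^2$ with $\ell$ linear, and then the left-hand
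side equals 3 for $D_F=\{q_1=0\}$ and $B=\{y=\ell\}$. For this reason
Lemma 3.1 is stated in terms of log canonicity.

\section*{References}

{\small
\begin{enumerate}
\item Corti A., Singularities of linear systems and 3-fold birational
geometry, in ``Explicit Birational Geometry of 3-folds'', London Math.
Soc. Lecture Note Series {\bf 281} (2000), 259--312.

\item Fulton W., Intersection Theory. Second edition. Springer, 1998.

\item Grothendieck A., Cohomologie locale des faisceaux coh\'erents et
th\'eor\`emes de Lefschetz locaux et globaux (SGA 2). North-Holland,
1968.

\item Iskovskikh V.A. and Manin Yu.I., Three-dimensional quartics and
counterexamples to the L\"uroth problem, Mat. Sb. {\bf 86} (1971),
no. 1, 140--166.

\item Koll\'ar J. and Mori S., Birational Geometry of Algebraic
Varieties. Cambridge University Press, 1998.

\item Mori S., On a generalization of complete intersections, J. Math.
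Kyoto Univ. {\bf 15} (1975), 619--646.

\item Pukhlikov A.V., Birational automorphisms of three-dimensional
algebraic varieties with a pencil of del Pezzo surfaces, Izvestiya:
Mathematics {\bf 62} (1998), no. 1, 115--155.

\item Pukhlikov A.V., Birational automorphisms of Fano hypersurfaces,
Invent. Math. {\bf 134} (1998), no. 2, 401--426.

\item Pukhlikov A.V., Birationally rigid Fano double hypersurfaces,
Sbornik: Mathematics {\bf 191} (2000), no. 6.

\item Pukhlikov A.V., Birationally rigid Fano fibrations, Izvestiya:
Mathematics {\bf 64} (2000), no. 3.

\item Pukhlikov A.V., Birationally rigid varieties with a pencil of
Fano double covers. I, Sbornik: Mathematics {\bf 195} (2004), no. 7,
1039--1071. We refer to the version arXiv:math/0310270.

\item Pukhlikov A.V., Birationally rigid varieties with a pencil of
Fano double covers. II, Sbornik: Mathematics {\bf 195} (2004), no. 11,
1665--1702; arXiv:math/0403211.

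\item Pukhlikov A.V., Birational geometry of Fano direct products,
Izvestiya: Mathematics {\bf 69} (2005), no. 6; arXiv:math/0405011.

\item Pukhlikov A.V., Birationally rigid varieties with a pencil of
Fano double covers. III, Sbornik: Mathematics {\bf 197} (2006), no. 3;
arXiv:math/0510168.

\item Pukhlikov A.V., Birational geometry of algebraic varieties with
a pencil of Fano complete intersections, Manuscripta Math. {\bf 121}
(2006), 491--526. We refer to the version arXiv:math/0511090.

\item Pukhlikov A.V., Birational geometry of Fano double covers,
Sbornik: Mathematics {\bf 199} (2008), no. 8; arXiv:0712.0078.

\item Suzuki F., Birational rigidity of complete intersections,
Math. Z. {\bf 285} (2017), 479--492.
\end{enumerate}
}

\end{document}
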